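\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,mathtools,mathpazo,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ta}{\mathbb{T}_{\mathfrak{a}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\Ead}{\mathcal{E}^{\mathrm{ad}}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
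\newtheorem{defi}[thm]{Definition}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}

\begin{document}

\title[Rankin--Selberg $L$-functions in deformation families]{A short construction of $p$-adic Rankin--Selberg $L$-functions in universal deformation families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Hao and Loeffler which attaches a $p$-adic Rankin--Selberg $L$-function to a Hida family and a universal deformation family. We define the function as a limit of coefficients of a formal power series, so that its existence needs no modularity theorem for the deformation ring. We compute all its critical values by one classical unfolding, whatever the ramification at $p$. The functional equation follows by applying the same theorem to the dual family.
\end{abstract}

\maketitle

\section{Introduction}

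\subsection{Overview}

Let $f$ and $g$ be newforms of weights $k>l$. For $f$ ordinary at $p$, the critical values of $L(f,g,s)$ were interpolated $p$-adically by Panchishkin \cite{Pa82} and Hida \cite{Hi85}, and Hida \cite{Hi88} went on to let both forms move in ordinary families. Later work allows finite slope \cite{Lo18,AI21}, or restores the bad Euler factors by means of local zeta integrals \cite{CH20}.

Loeffler \cite{Lo23} observed that no condition at $p$ is needed on $g$, which may therefore range over a whole Galois deformation space, and he sketched the construction in tame level $1$. Hao and Loeffler \cite{HL} proved the interpolation formula in every tame level and deduced a functional equation.

Their proof of the formula has two stages. First, an $\cR=\mathbb{T}$ theorem and Hecke duality turn the universal deformation into a $p$-adic modular form, which is multiplied by an Eisenstein family and projected to the Hida family. Second, the resulting period is transformed, through Kato's Eisenstein series and a change of level, into an integral evaluated in \cite{LLZ14}. The remaining factor at $p$ is extracted from the functional equations of $g$ and its $p$-depletion.

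The purpose of this paper is to remove the first stage and to replace the second by a direct calculation. We use no result of \cite{HL}.

\subsection{Outline of the construction}

Let $\cF$ be a primitive Hida family of tame level $N_1$ with coefficient ring $\Ta$, and let $\cR$ be a universal deformation ring of tame level $N_2$. The hypotheses, which are those of \cite{HL}, are recalled in \S\ref{sec:rings}. Put $\cA=\Ta\hat\otimes\cR$, and let $N$ be any common multiple of $N_1$ and $N_2$ prime to $p$. Let $\Sigma$ be the set of points $(f,\theta^tg)$ of $\cA$ for which $f$ and $g$ are newforms of weights $k\ge2$ and $l\ge1$, and $0\le t\le k-l-1$.

\begin{letthm}[Hao--Loeffler]\label{thm:A}
There is a unique $\cL\in\Frac(\Ta)\otimes_{\Ta}\cA$ whose value at each point of $\Sigma$ is
\begin{multline}\label{eq:main}
\cL(f,\theta^tg)=i^{k-l-2t}\,2^{1-k}N^{2+2t-k+l}\,\psi_p^{-1}(N)\,\epsilon_p(-N)\,\Lambda^{[pN]}(f,g^*,l+t)\\
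\times\lambda_{p^b}(g)\Bigl(\frac{p^{t+1}}{\alpha}\Bigr)^{b}
\frac{P_p(g,p^t\alpha^{-1})}{P_p(g^*,\alpha p^{-l-t})\,\Ead(f_\alpha)\,\langle f,f\rangle_{N_1p^a}}.
\end{multline}
The notation is as follows.
\begin{itemize}
\item The levels of $f$ and $g$ have $p$-parts $p^a$ and $p^b$. Their characters are $\psi\psi_p$ and $\epsilon\epsilon_p$, split into tame part and $p$-part. We put $g^*=\sum\overline{a_n(g)}q^n$.
\item $P_p(h,X)^{-1}=\sum_{j\ge0}a_{p^j}(h)X^j$. We write $P_p(f,X)=(1-\alpha X)(1-\beta X)$ with $\alpha$ a $p$-adic unit, so $\beta=0$ if $a>0$, and $f_\alpha(\tau)=f(\tau)-\beta f(p\tau)$.
\item $\Lambda^{[D]}(f,g^*,s)$ is $\Gamma_\CC(s)\Gamma_\CC(s-l+1)$ times the Rankin--Selberg Euler product over the primes not dividing $D$, where $\Gamma_\CC(s)=(2\pi)^{-s}\Gamma(s)$.
\item $\Ead(f_\alpha)=(1-\frac{\beta}{\alpha})(1-\frac{\beta}{p\alpha})$ if $a=0$, and otherwise
\[
\Ead(f_\alpha)=\frac{p^{1-a}}{p-1}\Bigl(\frac{\psi(p)p^{k-2}}{\alpha^2}\Bigr)^{a}\mathfrak{g}(\psi_p),
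\qquad \mathfrak{g}(\psi_p)=\sum_{u\in(\ZZ/p^a)^\times}\psi_p(u)e^{2\pi iu/p^a}.
\]
(For $a=1$ and $\psi_p=1$, the Gauss sum is $-1$.)
\end{itemize}
\end{letthm}

If $P_p(g^*,\alpha p^{-s})$ vanishes at $s=l+t$, one divides $\Lambda^{[pN]}(f,g^*,s)$ by it before evaluating. The pseudo-eigenvalue $\lambda_{p^b}(g)$ and the Petersson product are normalised in \S\ref{sec:conv}.

The proof rests on two observations. The first is that Hida's projection to $\cF$ is a finite combination of the maps $h\mapsto\lim_n a_{jp^{n!}}(h)$. As $\cA$ is compact, these limits exist along a subsequence for \emph{any} series in $\cA[[q]]$. So modularity is needed only at the points of $\Sigma$, where it holds by definition.

The second is that the Eisenstein series involved is attached to the cusp which is $\infty$ at $N$ and $0$ at $p$, and can be unfolded there as it stands. One matrix identity gives the expansion of $h(p^j\tau)$ at this cusp for every newform $h$. Applied to $f$ and to $g$, it turns the unfolded integral into the right side of \eqref{eq:main}.

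Existence thus uses only Hida theory for $\cF$, newform theory, and Shimura's results on nearly holomorphic forms. The $\cR=\mathbb{T}$ theorem enters Theorem \ref{thm:A} only through the density of modular points, without which uniqueness would fail.

\subsubsection*{Functional equation}
Applying the same construction to the dual family gives a function $\cL'$. In \S\ref{sec:fe}, which is not needed for Theorem \ref{thm:A}, we recover the second result of \cite{HL}.

\begin{letthm}[Hao--Loeffler]\label{thm:B}
Let $\bk=\bk_1-\bk_2$ be the difference of the weight characters of the two families, and let $\gamma(\rho_\cA)$ be the product of the universal $\gamma$-factors at the primes dividing $N$. Then
\[ \cL=\psi(-1)\,N^{2(1-\bk)}\,\gamma(\rho_\cA)\,\cL'. \]
\end{letthm}

The unit in front is printed as $N^{2(\bk-1)}$ in \cite{HL}. Our exponent is the one obtained by dividing the two interpolation formulae of that paper, and $\psi(-1)$ is the root number at infinity. Rescaling $\cL'$ by a unit of $\cA$ converts one statement into the other.

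\subsubsection*{Relation to earlier arguments}
Pairing $f$ with the product of $g$ and an Eisenstein series, modulo derivatives, is the method of Shimura \cite{Sh76} and Hida \cite{Hi85,Hi88}. Writing the pairing through finitely many Fourier coefficients is a device of Panchishkin. Up to $\tau\mapsto N\tau$, our Eisenstein series is the auxiliary series $\tilde F$ of \cite[\S5]{HL}. Lemma \ref{lem:petersson} is a variant of a formula used in \cite{Hi85,PR88,Lo18,HL}, and Atkin--Lehner expansions at other cusps were applied to Rankin convolutions by Asai \cite{As76}. The plan of \S\ref{sec:fe}, including the use of the cyclotomic variable, is that of \cite{HL}; Weierstrass division replaces their argument with reduced rigid spaces.

\subsection{Notations and conventions}\label{sec:conv}

We fix a prime $p>2$ and an isomorphism $\CC\cong\overline{\QQ}_p$. Write $y=\operatorname{Im}\tau$, $q^\nu=e^{2\pi i\nu\tau}$, $\zeta=e^{2\pi i/N}$, $\theta=q\frac{d}{dq}$, $U=U_p$ and $Vh(\tau)=h(p\tau)$. The coefficient of $q^\nu$ in $h$ is $a_\nu(h)$. For a Dirichlet character $\eta$ modulo $N$ we put $h_\eta=\sum\eta(n)a_n(h)q^n$, and we extend $\eta$ to $\ZZ[1/p]$ by reduction modulo $N$.

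In weight $\kappa$ we let $h|\gamma=(\det\gamma)^{\kappa-1}(c\tau+d)^{-\kappa}h(\gamma\tau)$. The Petersson product
\[
\langle h_1,h_2\rangle=\frac{1}{[\SL_2(\ZZ):\pm\Gamma]}\int_{\Gamma\backslash\mathfrak{H}}\overline{h_1}h_2\,y^{\kappa-2}\,dx\,dy
\]
is independent of $\Gamma$, and the adjoint of $\gamma$ is $(\det\gamma)\gamma^{-1}$. On forms of period $1$, the adjoint of $U$ is therefore $p^\kappa V$. We set $\mu(L)=\frac12[\SL_2(\ZZ):\Gamma_1(L)]$ and $\langle\,,\rangle_L=\mu(L)\langle\,,\rangle$. This is the integral over the orbifold $\Gamma_1(L)\backslash\mathfrak{H}$, that is, the usual integral, halved when $-1\in\Gamma_1(L)$.

Let $h$ be a newform of weight $\kappa$, level $Lp^c$ with $p\nmid L$, and character $\xi\xi_p$. As in \cite{KLZ17,HL}, $W_{p^c}$ is an integer matrix of determinant $p^c$ which is $\mat{1}{*}{0}{p^c}$ modulo $L$ and $\mat{0}{-1}{0}{0}$ modulo $p^c$. In this normalisation, the results of Atkin and Li \cite[\S1 and Theorem 2.1]{AL78} say that $h|W_{p^c}=\lambda_{p^c}(h)h'$ for a newform $h'$, and that
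\begin{gather}
|\lambda_{p^c}(h)|^2=p^{c(\kappa-2)},\qquad a_m(h')=\xi(m)\overline{a_m(h)}\quad\text{for }(m,L)=1,\label{eq:AL1}\\
\lambda_{p^c}(h)=\xi_p(-1)\,\mathfrak{g}(\xi_p)\bigl(\xi(p)p^{\kappa-2}/a_p(h)\bigr)^c\quad\text{if $c\ge1$ and $a_p(h)\ne0$.}\label{eq:AL2}
\end{gather}

\section{Deformation rings and their modular points}\label{sec:rings}

Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$ containing $\zeta$, with residue field $\mathbb{F}$. Let $\bar\rho_i\colon G_{\QQ,S_i}\to\GL_2(\mathbb{F})$, for $i=1,2$, be odd and absolutely irreducible, with $\bar\rho_1$ ordinary. As in \cite{HL}, we suppose that each $\bar\rho_i$ stays irreducible over $\QQ(\zeta_p)$. If it is reducible at $p$, we also suppose that the ratio of its two characters is neither trivial nor the mod $p$ cyclotomic character or its inverse.

A branch $\mathfrak{a}$ of the ordinary Hecke algebra of $\bar\rho_1$ determines a primitive Hida family $\cF\in\Ta[[q]]$, with tame level $N_1$, tame character $\psi$ and weight character $\bk_1$ \cite[\S2]{EPW06}. Here $\Ta$ is a normal domain, finite and free over a component $\Lambda\cong\cO[[T]]$ of $\cO[[\ZZ_p^\times]]$. At a classical point, of weight $k+\psi_p$ with $k\ge2$, it specialises to $f_\alpha$ for a newform $f$ of level $N_1p^a$.

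Let $\rho^{\mathrm{univ}}$ be the universal deformation of $\bar\rho_2$, over the ring $\cR$, and let $N_2$ be its tame level \cite{Go90}. Define $t_n\in\cR$ for $(n,pN)=1$, and characters $\epsilon$ of $(\ZZ/N)^\times$ and $\bk_2$ of $\ZZ_p^\times$, by
\[
\sum t_nn^{-s}=\prod_{\ell\nmid pN}\det\bigl(1-\ell^{-s}\rho^{\mathrm{univ}}(\Frob_\ell^{-1})\bigr)^{-1},
\qquad \det\rho^{\mathrm{univ}}(\Frob_\ell^{-1})=\epsilon(\ell)\ell^{\bk_2-1},
\]
where $\Frob_\ell$ is an arithmetic Frobenius. The point $(f,\theta^tg)$ is a continuous $\cO$-algebra map $x\colon\cA\to\overline{\QQ}_p$ taking $\cF$ to $f_\alpha$ and $\rho^{\mathrm{univ}}$ to $\rho_g(-t)$. Thus $g$ has tame level dividing $N$ and tame character $x(\epsilon)$, and
\begin{equation}\label{eq:point}
x(t_n)=n^ta_n(g),\qquad x(\bk_2)=l+2t+\epsilon_p.
\end{equation}
We call the point \emph{crystalline} if $a=b=0$.

The rest of this section is not used in the proof of existence. By B\"ockle \cite[Theorem 3.9]{Bo01} and Emerton \cite[Theorem 1.2.3, \S7.3]{Em11}, $\cR$ is a local factor of the big Hecke algebra of tame level $N_2$. That algebra acts faithfully on the cusp forms of level $N_2$ and all weights \cite[Lemma 3]{Go90}. So an element of $\cR$ vanishing at every $g$ of level prime to $p$ is zero.

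\begin{lemma}\label{lem:dense}
If $D\in\cA$ vanishes at all crystalline points of $\Sigma$, then $D=0$.
\end{lemma}

\begin{proof}
Fix $g$ of level prime to $p$, with coefficient ring $\cO_g$ finite over $\cO$. The crystalline $f$ of weight greater than $l$ form a Galois-stable set, and their kernels are infinitely many height one primes of $\Ta$. These primes intersect in zero, so $D$ maps to zero in $\Ta\otimes_\cO\cO_g$. Now expand $D$ in a topological $\cO$-basis of $\Ta$. Its coordinates lie in $\cR$ and vanish at every such $g$, so they are zero.
\end{proof}

\section{The \texorpdfstring{$p$-adic $L$}{p-adic L}-function}\label{sec:construction}

\subsection{Hida's linear functional}

Put $M=N^2$, and let $\Tr$ be the trace from tame level $\Gamma_1(M)$ to tame level $\Gamma_1(N_1)$. It commutes with $U$. For a classical point $f$, let $S_f$ be the space of cusp forms of weight $k$ and character $\psi_p$ on $\Gamma_1(M)\cap\Gamma_0(p^r)$, with $r$ arbitrary. In tame level $N_1$ the line $\CC f_\alpha$ is a generalised Hecke eigenspace. For $h\in S_f$, let $\lambda_f(h)f_\alpha$ be the component of $\Tr h$ in this line.

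We need the following standard results; see \cite[\S\S1--4]{Hi88}, and also \cite[\S2.1]{EPW06} and \cite[\S7.7]{KLZ17}.

\begin{thm}[Hida]\label{thm:hida}
Let $\mathbf{S}$ be the module of ordinary $\Lambda$-adic cusp forms of tame level $M$.
\begin{enumerate}[(i)]
\item $\mathbf{S}$ is finite and free over $\Lambda$, and its dual is generated by the coefficient maps $a_j$. Its specialisations at the weight of $f$ span the ordinary part of $S_f$.
\item There are a fractional ideal $I_{\mathfrak a}^{-1}$ of $\Ta$, whose elements have no poles at classical points, and a $\Lambda$-linear map $\lambda_\cF\colon\mathbf{S}\to I_{\mathfrak a}^{-1}$ which specialises to $\lambda_f$ at each classical point $f$.
\end{enumerate}
\end{thm}

\begin{cor}
There are $c_1,\dots,c_J\in I_{\mathfrak a}^{-1}$ such that, for all classical $f$ and all $h\in S_f$,
\begin{equation}\label{eq:lambda}
\lambda_f(h)=\lim_{n\to\infty}\sum_{j=1}^Jc_j(f)\,a_{jp^{n!}}(h).
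\end{equation}
\end{cor}

\begin{proof}
By (i) we can write $\lambda_\cF=\sum c_ja_j$, and then $\lambda_f=\sum c_j(f)a_j$ on ordinary forms. Apply this to the ordinary projection $\lim U^{n!}h$, at which $\lambda_f$ takes the value $\lambda_f(h)$.
\end{proof}

We use \eqref{eq:lambda} to define $\lambda_f$ on every power series for which the limit exists.

\subsection{Construction of the \texorpdfstring{$p$-adic $L$}{p-adic L}-function}

Let $\bk=\bk_1-\bk_2$, and let $\eta=\psi\epsilon^{-1}$, a character modulo $N$. Consider the two elements of $\cA[[q]]$ given by
\[
\cG=\sum_{(n,pN)=1}\eta(n)t_nq^n,\qquad
\bE=\sum_{\substack{c,d\ge1\\p\nmid c}}c^{\bk-1}\bigl(\zeta^d+(-1)^{\bk}\zeta^{-d}\bigr)q^{Ncd}.
\]
Since $\cA$ is compact and metrisable, there is a sequence of integers $n\to\infty$ along which $a_{jp^{n!}}(\cG\bE)$ converges for each $j\le J$.

\begin{defi}\label{def:L}
Taking limits along this sequence, we put
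\[
\cL=N^{\bk-2}\sum_{j=1}^Jc_j\otimes\lim_n a_{jp^{n!}}(\cG\bE)\ \in\ I_{\mathfrak a}^{-1}\otimes_{\Ta}\cA.
\]
\end{defi}

\subsection{The interpolation formula}

\begin{thm}\label{thm:interp}
Formula \eqref{eq:main} holds for $\cL$ at every point of $\Sigma$.
\end{thm}

We prove this in \S\ref{sec:proof}. Theorem \ref{thm:A} follows, since Lemma \ref{lem:dense} gives uniqueness once denominators are cleared.

The proof uses nothing about $t_n$, $\epsilon$ and $\bk_2$ except their values at the point in question. It therefore applies to arbitrary such data with values in $\cA$, and to any primitive family over $\Ta$ of tame level dividing $N$, at every point where the data specialise as in \eqref{eq:point} with $0\le t\le k-l-1$.

\section{The functional equation}\label{sec:fe}

\subsection{The dual function}

Let $\cF^c$ be the primitive family attached to $\cF\otimes\psi^{-1}$. It again has tame level $N_1$ and coefficients in $\Ta$ \cite[\S3]{Hs21}. Let $\cL'$ be $(-1)^{\bk-1}$ times the function which Definition \ref{def:L} attaches to the data
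\[
\cF^c,\qquad \epsilon(n)^{-1}n^{\bk-1}t_n,\qquad \epsilon^{-1},\qquad \bk_2+2\bk-2.
\]
For these data, a crystalline point $x=(f,\theta^tg)$ of $\Sigma$ becomes $(f^*,\theta^{t'}g^*)$ with $t'=k-l-1-t$, and $(\alpha,\beta)$ becomes $(p^{k-1}/\beta,\,p^{k-1}/\alpha)$. The Euler factor of $L(f,g^*,s)$ at $p$ is the inverse of $P_p(g^*,\alpha p^{-s})P_p(g^*,\beta p^{-s})$. So two applications of Theorem \ref{thm:interp} give
\begin{equation}\label{eq:pair}
\cL(x)=K\,N^{2+2t-k+l}\Lambda^{[N]}(f,g^*,l+t),\qquad
\cL'(x)=K\,N^{k-l-2t}\Lambda^{[N]}(f^*,g,k-1-t),
\end{equation}
with the same constant
\[
K=i^{k-l-2t}2^{1-k}\,\frac{P_p(g,p^t\alpha^{-1})P_p(g^*,\beta p^{-l-t})}{\Ead(f_\alpha)\langle f,f\rangle_{N_1}}.
\]
The second formula is the interpolation property of the dual function of \cite[\S3.5]{HL}.

\subsection{Universal \texorpdfstring{$\gamma$}{gamma}-factors}

Let $\rho_\cA=\rho_\cF\otimes(\rho^{\mathrm{univ}})^*(1)$. As $p$ is odd, characters of pro-$p$ groups have unique square roots. So every deformation of $\bar\rho_2$ is uniquely the twist of one whose determinant is tame at $p$ by a character of the cyclotomic $\ZZ_p$-extension. Hence $\cA=\cA_0[[T]]$ and $\rho_\cA=\rho_0\otimes\omega$, where $\rho_0$ is defined over $\cA_0$ and $\omega$ sends a topological generator of that Galois group to $1+T$.

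Now extend scalars to the completed maximal unramified extension of $\cO$. Lemma \ref{lem:dense} remains true: expand in an orthonormal $\cO$-basis, and use that the crystalline points form a Galois-stable set. For a prime $v\mid N$ and the standard additive character, Helm and Moss \cite[Theorem 1.1]{HM} construct a quotient $\gamma_v(\rho_0,X)$ of Laurent polynomials over $\cA_0$. Its denominator $Q_v(X)$ has units as first and last coefficients, and it specialises to the Deligne--Langlands $\gamma$-factor, with $X=v^{-s}$, at points of characteristic zero.

As in \cite{HL}, put $\gamma(\rho_\cA)=\prod_{v\mid N}\gamma_v(\rho_0,u_v)$, where $u_v=\omega(\Frob_v^{-1})$. This makes sense in the total ring of fractions of $\cA$. Indeed, $u_v$ reduces to a non-constant element of $\overline{\mathbb F}_p[[T]]$, which is transcendental over $\overline{\mathbb F}_p$. So $Q_v(u_v)$ is non-zero modulo the maximal ideal of $\cA_0$, and by uniqueness in Weierstrass division it is not a zero-divisor.

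\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $x\in\Sigma$ be a crystalline point at which $Q=\prod_vQ_v(u_v)$ does not vanish. The complex functional equation \cite{Ja72}, whose root number at infinity is $(-1)^k=\psi(-1)$, reads
\[
\Lambda^{[N]}(f,g^*,l+t)=\psi(-1)\,\gamma(\rho_\cA)(x)\,\Lambda^{[N]}(f^*,g,k-1-t).
\]
By \eqref{eq:pair}, the two sides of the theorem agree at $x$. Clear the denominators of their difference and multiply once more by $Q$. The result vanishes at every crystalline point, so it is zero by Lemma \ref{lem:dense}.
\end{proof}

\section{Proof of Theorem \ref{thm:interp}}\label{sec:proof}

Fix $x=(f,\theta^tg)\in\Sigma$, and write $\psi,\epsilon,\eta$ for the specialised characters. Put
\[
w=k-l,\qquad t'=w-1-t\ge0,\qquad \chi=\psi_p\epsilon_p^{-1},\qquad n=a+b+3,\qquad r=a+n,
\]
where $\chi$ is extended by zero on the multiples of $p$. Then $x(\bk)=w-2t+\chi$, and $x(\cG)=\theta^tG$, where
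\[ G=\bigl(P_p(g,V)g\bigr)_\eta=\sum_{(m,pN)=1}\eta(m)a_m(g)q^m \]
is a cusp form of level $Mp^{b+2}$ and character $\eta^2\epsilon\epsilon_p$.

A nearly holomorphic form $H$ is a polynomial in $1/y$ whose coefficients are power series in $q$. Its \emph{degree} is the degree of this polynomial, and we write $H(q)$ for the series obtained by setting $1/y=0$.

\subsection{The Eisenstein series}

The series
\[
E(\tau,s)=\sum_{c\in\ZZ}\ \sum_{d\equiv1\ (N)}\frac{\chi(c)\,y^s}{(Mc\tau+d)^w\,|Mc\tau+d|^{2s}}
\]
has weight $w$ and character $\chi$ on $\Gamma_1(M)\cap\Gamma_0(p^{n-1})$. It continues meromorphically in $s$, with moderate growth at the cusps, locally uniformly in $s$ away from poles \cite[\S7.2]{Mi89}.

\begin{lemma}\label{lem:eis}
The function $E(\tau,s)$ is regular at $s=-t'$, and $E(\tau,-t')=C\cdot E$, where
\[ C=NM^{w-2t-2}(-2i)^w\pi^{t+1}/t! \]
and $E$ is nearly holomorphic of degree at most $w/2$, with $E(q)=\text{constant}+\theta^tx(\bE)$.
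\end{lemma}

\begin{proof}
Poisson summation in $d$, with the terms $\pm c$ taken together, gives
\[
E(\tau,s)=NM^{-w-2s}\sum_{c\ge1}\sum_{d\in\ZZ}\chi(c)c^{1-w-2s}\bigl(\zeta^d+\chi(-1)(-1)^w\zeta^{-d}\bigr)I_{Ncd},
\quad I_m=\int_{\mathbb R}\frac{y^se^{-2\pi imv}\,dv}{(\tau+v)^w|\tau+v|^{2s}}.
\]
For $m\ne0$, push the path slightly into the half-plane where $e^{-2\pi imv}$ decays, and turn its ends vertically. This shows that $I_m$ is entire in $s$ and exponentially small in $|m|$. At $s=-t'$ the integrand is $y^{-t'}(\tau+v)^{-t-1}(\bar\tau+v)^{t'}e^{-2\pi imv}$, whose only pole is $v=-\tau$. So $I_m=0$ for $m<0$, while for $m>0$
\[
I_m=-2\pi i\,q^m\Res_{u=0}\ u^{-t-1}(u/y-2i)^{t'}e^{-2\pi imu}.
\]
This is a polynomial in $1/y$ of degree $\min(t,t')<w/2$, with constant term $(-2i)^w\pi^{t+1}m^tq^m/t!$. These constant terms contribute $C\,\theta^tx(\bE)$.

By the beta integral, the terms with $d=0$ sum to an entire function of $s$ times
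\[ y^{1-w-s}\,\Gamma(w+2s-1)L(\chi,w+2s-1)/\Gamma(s). \]
The poles of $\Gamma(u)L(\chi,u)$ are simple and lie at integers $u\le1$, and $1/\Gamma(s)$ vanishes at $-t'$. So at $s=-t'$ we obtain a constant multiple of $y^{-t}$, which is zero unless $t-t'\le1$, that is, $t\le w/2$.
\end{proof}

Let $m$ be divisible by $p^e$, with $e\ge1$. Then $a_m(G)=0$, and $u^t\equiv(-1)^t(m-u)^t \pmod{p^e}$ for all $u$. Hence $a_m\bigl(\theta^tG\cdot x(\bE)\bigr)\equiv(-1)^ta_m\bigl(G\,E(q)\bigr)\pmod{p^e}$, and Definition \ref{def:L} gives
\begin{equation}\label{eq:spec}
\cL(x)=(-1)^tN^{w-2t-2}\chi(N)\,\lambda_f\bigl(G\,E(q)\bigr).
\end{equation}
The limit on the right exists by the next lemma, since $GE$ has degree at most $w/2<k/2$.

\subsection{The functional as a Petersson product}

Put $\Phi=(p^kV-\bar\beta)(p^kV)^{n-1}f$, a cusp form of level $N_1p^r$ and character $\psi\psi_p$.

\begin{lemma}\label{lem:petersson}
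Let $H$ be a nearly holomorphic cusp form of weight $k$, degree less than $k/2$ and character $\psi_p$ on $\Gamma_1(M)\cap\Gamma_0(p^{n-1})$. Then $\lambda_f(H(q))$ is defined, and
\[
\mu(M)\langle\Phi,H\rangle=\alpha^n(1-\beta/\alpha)\,\mu(N_1)\langle f,f_\alpha\rangle\,\lambda_f(H(q)).
\]
\end{lemma}

\begin{proof}
By \cite[Lemmas 6 and 7]{Sh76} (see also \cite[\S10.1]{Hi93}), we have $H=h+\sum_{j\ge1}\delta^jh_j$. Here $\delta$ is the Maass--Shimura operator, $h$ and the $h_j$ are holomorphic cusp forms of the same level and character as $H$, and each $\delta^jh_j$ is orthogonal to holomorphic cusp forms. Moreover $(\delta^jh_j)(q)=\theta^jh_j$, on which the limit \eqref{eq:lambda} is zero, because $h_j$ has $p$-adically bounded coefficients. So we may assume that $H=h$.

The coset representatives defining $\Tr$ can be taken in $\Gamma_1(N_1p^r)$, so
\[
\mu(M)\langle\Phi,h\rangle=\mu(N_1)\langle\Phi,\Tr h\rangle=\mu(N_1)\bigl\langle f,(U-\beta)U^{n-1}\Tr h\bigr\rangle.
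\]
Decompose $\Tr h$ by newform theory. The parts coming from newforms other than $f$ lie in $U$-stable spaces orthogonal to $f$. The remaining part lies in the span of the $V^jf$ with $j\le n-1$. As $UV=1$ and $(U-\beta)f=\alpha f_\alpha$, the operator $(U-\beta)U^{n-1}$ maps this span onto $\CC f_\alpha$. On this span it is therefore $(\alpha-\beta)\alpha^{n-1}$ times the projection defining $\lambda_f$.
\end{proof}

\subsection{Expansions at the cusp}

Choose $\sigma\in\SL_2(\ZZ)$ with $\sigma\equiv1\pmod M$ and $\sigma\equiv\mat{0}{-1}{1}{0}\pmod{p^r}$.

\begin{lemma}\label{lem:cusp}
Let $h$ be a newform of weight $\kappa$, level $Lp^c$ with $L\mid N$, and tame character $\xi$. Let $H=V^jh$ with $c+j\le r$, and let $\nu\in p^{-r}\ZZ$. Then
\begin{enumerate}[(i)]
\item $a_\nu(H|\sigma)=\lambda_{p^c}(h)\,p^{c-(c+j)\kappa}\,\xi(\nu)\,\overline{a_{\nu p^{c+j}}(h)}$ if $\nu$ is prime to $N$;
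\item $a_\nu(H_\eta|\sigma)=\eta(\nu)\,a_\nu(H|\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\sigma=(\sigma_{uv})$ we have
\[
\mat{p^j}{0}{0}{1}\,\sigma\,\mat{p^{c+j}}{0}{0}{1}=p^jW,\qquad
W=\begin{pmatrix}p^{c+j}\sigma_{11}&\sigma_{12}\\ p^c\sigma_{21}&p^{-j}\sigma_{22}\end{pmatrix}.
\]
The matrix $WW_{p^c}^{-1}$ lies in $\Gamma_0(Lp^c)$, and its upper left entry is $p^{c+j}$ modulo $L$ and $1$ modulo $p^c$. So $h|W=\xi(p)^{-c-j}\lambda_{p^c}(h)h'$, and therefore
\[ (H|\sigma)(\tau)=\lambda_{p^c}(h)\,p^{c-(c+j)\kappa}\,\xi(p)^{-c-j}\,h'(\tau/p^{c+j}). \]
Now apply \eqref{eq:AL1}.

(ii) Write $\eta(\nu)=\sum_ub_ue^{2\pi i\nu u/N}$ for $\nu\in p^{-r}\ZZ$, where $u$ runs over multiples of $p^r$ representing $\ZZ/N$. Then $H_\eta=\sum b_uH|T_u$, where $T_u=\mat{1}{u/N}{0}{1}$. Since $\sigma\equiv1\pmod{N^2}$, the matrix $T_u\sigma T_u^{-1}$ lies in $\Gamma_1(N)$, and it is congruent to $\sigma$ modulo $p^r$. Hence $H|T_u\sigma=H|\sigma T_u$, which gives the claim.
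\end{proof}

Part (i), applied to the two terms of $\Phi$, shows that for $\nu$ prime to $N$
\[
\overline{a_\nu(\Phi|\sigma)}=\overline{\lambda_{p^a}(f)}\,p^{a(1-k)}\,\psi(\nu)^{-1}a_{\nu p^r}(f_\alpha).
\]
By both parts, $(V^jg)_\eta|\sigma$ is supported on the exponents $\nu=m/p^{b+j}$ with $(m,N)=1$, where its coefficient is $\lambda_{p^b}(g)p^{b-(b+j)l}\psi(\nu)a_m(g^*)$. For these $\nu$, and $j\le2$, we have $a_{\nu p^r}(f_\alpha)=\alpha^{r-b-j}a_m(f_\alpha)$. In the following Dirichlet series, each factor $V$ applied to $g$ thus contributes $p^{z-l}/\alpha$, and we obtain
\begin{multline}\label{eq:series}
D(z):=\sum_{\nu>0}\overline{a_\nu(\Phi|\sigma)}\,a_\nu(G|\sigma)\,\nu^{-z}\\
=\alpha^n\,\overline{\lambda_{p^a}(f)}\,(p^{1-k}\alpha)^a\cdot
\lambda_{p^b}(g)\Bigl(\frac{p^{z-l+1}}{\alpha}\Bigr)^bP_p\Bigl(g,\frac{p^{z-l}}{\alpha}\Bigr)
\sum_{(m,N)=1}\frac{a_m(f_\alpha)a_m(g^*)}{m^z}.
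\end{multline}

\subsection{Unfolding}

Let $\operatorname{Re}s$ be large, and put $z=s+k-1$. We compute $\langle\Phi,G\,E(\cdot,s)\rangle$ after applying $\sigma$ to all three forms. Reindexing the Eisenstein series by $\sigma$ gives
\[
E(\cdot,s)|\sigma=\chi(-M)^{-1}\sum_{c\equiv0\ (M)}\ \sum_{d\equiv1\ (N)}\frac{\chi(d)\,y^s}{(c\tau+d)^w\,|c\tau+d|^{2s}}.
\]
Let $\Gamma=\Gamma_0(M)\cap\Gamma^0(p^r)=\sigma^{-1}\Gamma_0(Mp^r)\sigma$ and $\Psi=\overline{(\Phi|\sigma)}\,(G|\sigma)\,y^{k+s}$. Conjugation by $\sigma$ exchanges the diagonal entries modulo $p^r$. So, for $\gamma\in\Gamma$ with bottom row $(c,d)$,
\[ \Psi\circ\gamma=\eta\chi(d)\,(c\tau+d)^{-w}|c\tau+d|^{-2s}\,\Psi. \]

Each pair contributing to the Eisenstein series is $m$ times the bottom row of some $\gamma\in\Gamma$, for a unique $m\ge1$ prime to $pN$. Its term in the integrand is $\chi(-M)^{-1}\eta\chi(m)m^{-w-2s}\,\Psi\circ\gamma$. For fixed $m$, the matrix $\gamma$ runs over one coset of the normal subgroup $\Gamma\cap\Gamma_1(N)$, modulo translations by $p^r\ZZ$. This subgroup has index $2\mu(M)p^{r-1}(p+1)/N$ in $\SL_2(\ZZ)$. Unfolding to a strip of width $p^r$, we find
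\begin{equation}\label{eq:unfold}
\mu(M)\langle\Phi,G\,E(\cdot,s)\rangle=\frac{Np}{p+1}\,\chi(-M)^{-1}\,\frac{\Gamma(z)}{(4\pi)^z}\,L(\eta\chi,w+2s)\,D(z).
\end{equation}
By Rankin's identity \cite[Lemma 1]{Sh76}, the product of $L(\eta\chi,w+2s)$ and the last sum in \eqref{eq:series} is the Euler product of $L(f,g^*,z)$ away from $pN$, divided by $P_p(g^*,\alpha p^{-z})$.

Continue \eqref{eq:unfold} to $s=-t'$, where $z=l+t$. The constant $C$ of Lemma \ref{lem:eis} satisfies
\[
\frac{N\,\Gamma(l+t)}{C\,(4\pi)^{l+t}}=i^w2^{1-k}M^{2+2t-w}\,\Gamma_\CC(l+t)\Gamma_\CC(t+1).
\]
Apply Lemma \ref{lem:petersson} to $H=GE$, substitute in \eqref{eq:spec}, and recall that $M=N^2$. This gives
\begin{equation}\label{eq:last}
\Omega\,\cL(x)=i^{w-2t}2^{1-k}N^{2+2t-w}\chi(-N)^{-1}\,\lambda_{p^b}(g)\Bigl(\frac{p^{t+1}}{\alpha}\Bigr)^b
\frac{P_p(g,p^t\alpha^{-1})\,\Lambda^{[pN]}(f,g^*,l+t)}{P_p(g^*,\alpha p^{-l-t})},
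\end{equation}
where
\[
\Omega=\frac{p+1}{p}\cdot\frac{(1-\beta/\alpha)\,\mu(N_1)\langle f,f_\alpha\rangle}{\overline{\lambda_{p^a}(f)}\,(p^{1-k}\alpha)^a}.
\]

It remains to check that $\Omega=\psi_p(-1)\,\Ead(f_\alpha)\langle f,f\rangle_{N_1p^a}$, a non-zero number.

If $a=0$, the $p+1$ terms of $T_pf$ have the same inner product with $f$, and $p$ of them make up $Uf$. Hence
\[
\alpha\langle f,f_\alpha\rangle=\langle f,(U-\beta)f\rangle=\Bigl(\frac{p(\alpha+\beta)}{p+1}-\beta\Bigr)\langle f,f\rangle=\frac{p\alpha-\beta}{p+1}\langle f,f\rangle,
\]
which is the claim. If $a\ge1$, then $f_\alpha=f$, $\beta=0$ and $\mu(N_1p^a)=p^{2a-2}(p^2-1)\mu(N_1)$. So \eqref{eq:AL1} gives
\[ \Omega=\frac{p^{1-a}}{p-1}\,\alpha^{-a}\lambda_{p^a}(f)\,\langle f,f\rangle_{N_1p^a}, \]
and the claim follows from \eqref{eq:AL2}.

Finally, $\psi_p(-1)\chi(-N)^{-1}=\psi_p^{-1}(N)\epsilon_p(-N)$, so \eqref{eq:last} is formula \eqref{eq:main}. \qed

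\end{document}
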